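\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\smallskip\noindent\textit{Step} #1.}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\ue}{\underline e}
\newcommand{\ove}{\overline e}
\newcommand{\eb}{\bar\eta}
\newcommand{\ve}{\varepsilon}
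\newcommand{\la}{\lambda}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Invariance principle for the true self-avoiding walk]{Quenched invariance principle and Berry--Esseen theorem for the true self-avoiding walk in dimension $d\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The true self-avoiding walk on $\Z^d$ jumps at a rate given by a function $w$ of the gradient of its own local time. We draw the initial local time profile from the gradient Gibbs measure that makes the environment seen from the walk stationary. In this setting Horv\'ath, T\'oth and Vet\H o proved diffusive bounds in $d\geq3$, but a central limit theorem only for certain polynomials $w$ with Gaussian Gibbs measure. We prove an invariance principle for almost every initial profile, in every dimension $d\geq3$ and for every $w$ of moderate growth whose Gibbs potential is uniformly convex. This includes the exponential rates $w(u)=e^{\beta u}$ for all $\beta>0$. We also obtain a quenched Berry--Esseen estimate with algebraic speed. The main analytic ingredient is a decay estimate for the resolvent of the environment process. It follows from a spectral gap inequality and a flux corrector, and requires no sector condition.
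\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{true self-avoiding walk} was introduced by Amit, Parisi and Peliti \cite{APP} as a random walk that is pushed away from the places where it has spent much time. The renormalisation group predicts a displacement of order $t^{2/3}$ in $d=1$, logarithmic corrections to diffusive behaviour in $d=2$, and a Gaussian diffusive limit in $d\geq3$. For rigorous results on this and related models we refer to \cite{T95,TW,TVe} in $d=1$, to \cite{TVa,CG} in $d=2$, and to the survey \cite{TICM}.

In $d\geq3$ the closest earlier work is due to Horv\'ath, T\'oth and Vet\H o \cite{HTV}. They found a gradient Gibbs measure for the local time profile that is stationary for the environment seen from the walk. For profiles drawn from this measure they proved diffusive upper and lower bounds on the variance, for a large class of rate functions $w$. They obtained a central limit theorem, for finite-dimensional distributions, only when the odd part of $w$ is linear and the even part is a polynomial of degree at most four with a small quartic coefficient. The reason is that the environment process is not reversible, so the theorem of Kipnis and Varadhan \cite{KV} does not apply. Its substitute in \cite{HTV}, the graded sector condition of \cite{SVY}, needs a Gaussian measure and a generator that changes the degree of a Wiener chaos by a bounded amount. The central limit theorem for general $w$ was left open, and to our knowledge it has remained so. The sharp results for divergence-free drifts in \cite{KT,T18,T26} concern environments that the walk does not modify.

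In this paper we prove that theorem, in a form that is functional, quenched and quantitative. The method comes from stochastic homogenization. Following \cite{GO,GNO,Mo}, Andres and Neukamm \cite{AN} proved a Berry--Esseen theorem for random walks among degenerate conductances. They deduce the decay of the semigroup of the environment process from a spectral gap estimate for the law of the environment, and they control the quadratic variation of the martingale part by writing it in divergence form. We show that this scheme can be applied to a walk which is neither reversible nor, given the initial environment, Markovian.

\subsection{The model}
Let $d\geq3$, let $w:\R\to(0,\infty)$, and let $\ell_0:\Z^d\to\R$ be an initial profile. We consider the continuous time walk $X$ on $\Z^d$ with local time
\[
\ell_t(x):=\ell_0(x)+\int_0^t\one_{\{X_s=x\}}\,ds
\]
which at time $t$ jumps from $x$ to a neighbour $y\sim x$ with rate $w(\ell_t(x)-\ell_t(y))$. Set
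\[
V(u):=\int_0^u\big(w(v)-w(-v)\big)\,dv,\qquad \bar w(u):=\tfrac12\big(w(u)+w(-u)\big).
\]

\begin{assumption}\label{ass}
The function $w:\R\to(0,\infty)$ is of class $C^1$, and
\begin{enumerate}[(i)]
\item there is $\rho>0$ such that $V''(u)=w'(u)+w'(-u)\geq\rho$ for all $u\in\R$;
\item $\log\big(1+w(u)+|w'(u)|\big)=o(u^2)$ as $|u|\to\infty$.
\end{enumerate}
\end{assumption}

Since $\bar w$ is continuous and positive and $2\bar w(u)\geq|V'(u)|\geq\rho|u|$, we have $w_0:=\inf\bar w>0$. The rates themselves need not be bounded from above or away from zero.

Only the differences $\eta(x,y)=\ell(x)-\ell(y)$ matter, and it will be useful to allow fields $\eta$ that are not gradients. Let $E_d$ be the set of edges $e=(\ue,\ove)$ with $\ove-\ue\in\{e_1,\dots,e_d\}$, and let $\Omega:=\R^{E_d}$. We extend $\eta\in\Omega$ by $\eta(\ove,\ue):=-\eta(e)$, and we define the shifts by $(\tau_x\eta)(y,z):=\eta(y+x,z+x)$. Let $\iota_x(y,z):=\one_{\{y=x\}}-\one_{\{z=x\}}$. We write $P^\eta_x$ and $E_x^\eta$ for the law and the expectation of the Markov process $(X_t,\eta_t)$ started from $(x,\eta)$, where
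\[
\eta_t=\eta+\int_0^t\iota_{X_s}\,ds,\qquad\text{and $X$ jumps to $y\sim X_{t-}$ with rate }w\big(\eta_t(X_{t-},y)\big).
\]
The total jump rate at $x$ is $W(x,\eta):=\sum_{y\sim x}w(\eta(x,y))$.

The relevant Gibbs measure has the formal Hamiltonian $H(\eta):=\sum_{e\in E_d}V(\eta(e))$. Let $\PP_N$ be the probability measure with density proportional to $e^{-H}$ on the linear space of gradient fields on the torus $(\Z/N\Z)^d$. We regard it as a measure on periodic elements of $\Omega$. The following standard facts are proved in Section~\ref{sec:ex}. A function on $\Omega$ is \emph{local} if it depends on finitely many coordinates, and $\partial_e$ denotes the partial derivative with respect to $\eta(e)$.

\begin{prop}[Gibbs measure and spectral gap]\label{P:gibbs}
Under Assumption~\ref{ass} the sequence $(\PP_N)$ is tight. Every limit point $\PP$ is supported on gradient fields and has the following properties.
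\begin{enumerate}[(a)]
\item $\PP$ is invariant under the shifts, the symmetries of the lattice, and $\eta\mapsto-\eta$. The variables $w(\eta(e))$ and $w'(\eta(e))$ have moments of all orders.
\item If $\zeta$ is a finite linear combination of the fields $\iota_x$ and $F\geq0$ is measurable, then
\begin{equation}\label{eq:gibbs}
\E\big[F(\eta+\zeta)\,e^{H(\eta)-H(\eta+\zeta)}\big]=\E[F].
\end{equation}
\item For every local $C^1$ function $F\in L^2(\PP)$,
\begin{equation}\label{SG}\tag{SG}
\E\big[(F-\E[F])^2\big]\leq\frac1\rho\sum_{e\in E_d}\E\big[(\partial_eF)^2\big].
\end{equation}
\end{enumerate}
\end{prop}

We fix such a limit point $\PP$, a gradient Gibbs measure of zero tilt. We will not need the uniqueness results of \cite{FS,Sh}. The annealed law is $\PP_0:=\int P_0^\eta\,d\PP(\eta)$, with expectation $\E_0$.

\subsection{Main results}
Throughout, $d\geq3$ and Assumption~\ref{ass} is in force.

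\begin{theorem}[Quenched invariance principle]\label{T:qip}
There is a constant $\Sigma\in(0,\infty)$ such that for $\PP$-a.e.\ $\eta$ the process $(n^{-1}X_{n^2t})_{t\geq0}$ converges in law under $P_0^\eta$, in the Skorokhod topology, to a Brownian motion with covariance matrix $\Sigma^2\,\mathrm{Id}$. Moreover, $\Sigma^2\geq2/\E\big[\bar w(\eta(0,e_1))^{-1}\big]$.
\end{theorem}

Our second result bounds the speed of convergence. Fix a unit vector $\xi\in\R^d$, and let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Berry--Esseen theorem]\label{T:be}
There is $\gamma=\gamma(d,w)>0$ such that the following hold.
\begin{enumerate}[(i)]
\item There is $c=c(d,w)$ such that for all $t\geq1$,
\[
\Big|\frac1t\,\E_0\big[(\xi\cdot X_t)^2\big]-\Sigma^2\Big|+\sup_{x\in\R}\Big|\PP_0\big[\xi\cdot X_t\leq\Sigma x\sqrt t\,\big]-\Phi(x)\Big|\leq c\,t^{-\gamma}.
\]
\item There is a random variable $\cX\in L^5(\PP)$ such that for $\PP$-a.e.\ $\eta$ and all $t\geq1$,
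\[
\sup_{x\in\R}\Big|P^\eta_0\big[\xi\cdot X_t\leq\Sigma x\sqrt t\,\big]-\Phi(x)\Big|\leq\cX(\eta)\,t^{-\gamma}.
\]
\end{enumerate}
\end{theorem}

As far as we know, both the almost sure statements and the rates are new even for the polynomial rate functions treated in \cite{HTV}.

\begin{remark}[Scope]
(i) As in \cite{HTV}, time is continuous and the initial profile is typical for $\PP$. We do not treat the flat profile $\ell_0\equiv0$ or the discrete time walk of \cite{APP}, for which no explicit stationary measure is available.

(ii) Assumption~\ref{ass}(i) is the convexity hypothesis of \cite{HTV}. Unlike that paper, we need neither $\inf w>0$ nor analyticity of the odd part of $w$. On the other hand, their variance bounds allow $\bar w$ to grow at a small Gaussian rate, which Assumption~\ref{ass}(ii) excludes.

(iii) The exponent $\gamma$ given by the proof is small, and we do not expect it to be optimal.
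\end{remark}

We now describe the proof. The \emph{environment process} $\eb_t:=\tau_{X_t}\eta_t$ is stationary under $\PP_0$ (Lemma~\ref{L:stat}). For $\la>0$ we define its resolvent, and the resolvent of the pair $(X_t,\eta_t)$, by
\[
\cR_\la f(\eta):=\int_0^\infty e^{-\la t}E_0^\eta\big[f(\eb_t)\big]\,dt,\qquad
\cG_\la g(x,\eta):=\int_0^\infty e^{-\la t}E_x^\eta\big[g(X_t,\eta_t)\big]\,dt.
\]
The local drift in direction $\xi$ and the associated \emph{approximate corrector} are
\[
b(\eta):=\sum_{|z|=1}(\xi\cdot z)\,w(\eta(0,z)),\qquad\chi_\la:=\cR_\la b.
\]
The $H_{-1}$ estimate of \cite{HTV} shows that $\la\,\E[\chi_\la^2]$ is bounded. For a central limit theorem one needs it to tend to zero. Our key estimate gives this with a rate.

\begin{theorem}[Resolvent decay]\label{T:decay}
There are $\delta=\delta(d,w)\in(0,1)$ and $c=c(d,w)$ such that $\la\,\E[\chi_\la^2]\leq c\,\la^\delta$ for all $\la\in(0,1]$.
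\end{theorem}

As in \cite{GNO,AN}, we apply \eqref{SG} and compute $\partial_e\chi_\la$ by differentiating the equation. The growth of the local time is the obstacle to a sector condition, but it acts on $\Omega$ by translations and therefore commutes with $\partial_e$. Consequently $\partial_e\chi_\la=\cG_\la g_e(0,\cdot)$ for a source $g_e$ that is supported on the two endpoints of $e$ and is controlled by the energy of $\chi_\la$.

At this point \cite{GNO,AN} use heat kernel estimates in a frozen environment, which have no analogue here. We replace them by the following proposition, which is the main new step. Let $\LL:=\bigcap_{p<\infty}L^p(\PP)$.

\begin{prop}[Decay for localised sources]\label{P:loc}
There is $\delta_0=\delta_0(d,w)\in(0,1)$ with the following property. Let $p>2$, and let $g:\Z^d\times\Omega\to\R$ satisfy $g(x,\cdot)\in\LL$ for $|x|\leq1$ and $g(x,\cdot)=0$ for $|x|>1$. Set $\|g\|_p:=\sum_x\|g(x,\cdot)\|_{L^p(\PP)}$. Then for all $\la\in(0,1]$,
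\[
\la\sum_{x\in\Z^d}\E\big[\cG_\la g(x,\cdot)^2\big]\leq c(d,w,p)\,\la^{\delta_0}\,\|g\|_p^2.
\]
\end{prop}

The proof is an energy estimate with a weight that grows like a small power of $|x|$. Since the weight does not depend on $\eta$, the only error term comes from the flux $V'(\eta(e))$. We handle it by writing the flux as the divergence of a stationary field $\sigma$, which plays the role of the flux corrector in \cite{GNOreg,AN} and of the stream tensor in \cite{Oe}.

The passage from resolvent decay to a martingale approximation is due to Maxwell and Woodroofe \cite{MW}; for quenched versions see \cite{DL,RS}. We give the argument in the quantitative form that we need. Finally, as in \cite{Mo,AN}, Theorem~\ref{T:be} follows from a Berry--Esseen estimate for martingales and a variance bound for the carr\'e du champ. For the latter we again use a representation in divergence form.

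\subsection{Notation}
The constant $c$ may change from line to line. It depends only on $d$, $w$ and the integrability exponents in use. We write $|x|$ for the Euclidean norm and $\|\cdot\|_p$ for the norm in $L^p(\PP)$ or $L^p(\PP_0)$. For functions on $\Z^d$ let
\[
\nabla_if(x):=f(x+e_i)-f(x),\qquad\nabla^*F(x):=\sum_{i=1}^d\big(F_i(x-e_i)-F_i(x)\big).
\]
Since $d\geq3$, every $v\in\ell^2(\Z^d)$ satisfies the Hardy and Sobolev inequalities
\begin{equation}\label{eq:hardy}
\sum_x\frac{v(x)^2}{(1+|x|)^2}+\|v\|_{\ell^{2d/(d-2)}}^2\leq c\sum_x|\nabla v(x)|^2.
\end{equation}
For functions on $\Omega$ let $D_zf:=f\circ\tau_z-f$, $Df:=(D_{e_1}f,\dots,D_{e_d}f)$ and $D^*F:=\sum_iD_{-e_i}F_i$. For a family $\psi=(\psi(z))_{|z|=1}$ of random variables set
\[
\|\psi\|_w^2:=\sum_{|z|=1}\E\big[w(\eta(0,z))\,\psi(z)^2\big].
\]
We write $\|Du\|_w$ when $\psi(z)=D_zu$. If $\psi(z)=v\cdot z+D_zu$ with $v\in\R^d$, shift invariance gives
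\begin{equation}\label{eq:sym}
\|\psi\|_w^2=2\sum_{i=1}^d\E\big[\bar w(\eta(0,e_i))\,\psi(e_i)^2\big]\geq2w_0\sum_{i=1}^d\E\big[\psi(e_i)^2\big].
\end{equation}

We call $F\in\LL$ \emph{regular}, with derivative $(\partial_eF)_{e\in E_d}$, if there are local $C^1$ functions $F_n$ with $F_n,\partial_eF_n\in\LL$ such that
\[
\|F_n-F\|_p^2+\sum_e\|\partial_eF_n-\partial_eF\|_p^2\to0\qquad\text{for every }p<\infty.
\]
Because $\PP$ is supported on gradients, the derivative is not determined by the $\PP$-class of $F$. We always specify the one we use. Regular variables are stable under shifts, sums, products and limits in the above sense, with the usual rules for derivatives. Applying \eqref{SG} to $|F-\E[F]|^{p/2}$ as in \cite[Lemma~11]{GNO}, and then Minkowski's inequality, we get for all regular $F$ and all $p\geq2$,
\begin{equation}\label{eq:sgp}
\|F-\E[F]\|_p\leq c\,\Big(\sum_e\|\partial_eF\|_p^2\Big)^{1/2}.
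\end{equation}
We also set $[F]_p:=\sum_e\|\partial_eF\|_p$.

\subsection{Structure of the paper}
Section~\ref{sec:env} collects the basic properties of the environment process, and Section~\ref{sec:flux} constructs the flux corrector. Proposition~\ref{P:loc} is proved in Section~\ref{sec:loc} and Theorem~\ref{T:decay} in Section~\ref{sec:decay}. Section~\ref{sec:be} contains the proofs of Theorems~\ref{T:qip} and~\ref{T:be}. In Section~\ref{sec:ex} we prove Proposition~\ref{P:gibbs} and give examples.

\section{The environment process}\label{sec:env}

\subsection{Stationarity and crude bounds}
Let $N^z_t$ be the number of jumps by $z$ up to time $t$, and let $N_t:=\sum_zN^z_t$. The compensator of $N^z$ is $\int_0^tw(\eb_s(0,z))\,ds$. The link between $H$ and the dynamics is the identity
\begin{equation}\label{eq:dH}
\frac{d}{dt}H(\eta+t\iota_x)\Big|_{t=0}=\sum_{y\sim x}V'(\eta(x,y))=W(x,\eta)-W(x,-\eta).
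\end{equation}
The stationarity in the next lemma was found in \cite{HTV}. We include a proof because our hypotheses are different.

\begin{lemma}\label{L:stat}
Under $\PP_0$ the walk does not explode, and $(\eb_t)_{t\geq0}$ is stationary with marginal law $\PP$. Moreover, $\|N_t\|_p\leq c\,(1+t)$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Let $\pi:[0,t]\to\Z^d$ be a nearest-neighbour path that visits $x_0,\dots,x_k$ and jumps at times $t_1<\dots<t_k$. Put $\eta_s:=\eta+\int_0^s\iota_{\pi_r}\,dr$. With respect to counting measure for the sites and Lebesgue measure for the times, the density of $\pi$ under $P^\eta_{x_0}$ is
\[
p_\eta(\pi)=\prod_{j=1}^kw\big(\eta_{t_j}(x_{j-1},x_j)\big)\,\exp\Big(-\int_0^tW(\pi_s,\eta_s)\,ds\Big).
\]
Run the reversed path $\check\pi_s:=\pi_{t-s}$ from the field $-\eta_t$. At time $s$ it sees the field $-\eta_{t-s}$, so its jumps have the same rates as those of $\pi$. Hence \eqref{eq:dH} gives
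\[
p_\eta(\pi)=e^{H(\eta)-H(\eta_t)}\,p_{-\eta_t}(\check\pi).
\]
The difference $\eta_t-\eta$ depends only on $\pi$. Thus \eqref{eq:gibbs} yields $\E[f(\eta_t)\,p_\eta(\pi)]=\E[f(\eta)\,p_{-\eta}(\check\pi)]$ for $f\geq0$.

We integrate over all paths that end at the origin, and on the left we shift the starting point to the origin. If $T_\infty$ denotes the explosion time, the result is
\[
\E_0\big[f(\eb_t);\,t<T_\infty\big]=\E\big[f(\eta)\,P_0^{-\eta}[t<T_\infty]\big]\leq\E[f].
\]
The choice $f=W(0,\cdot)$ shows that the expected number of jumps before $t\wedge T_\infty$ is finite. So $T_\infty=\infty$ a.s. By the symmetry $\eta\mapsto-\eta$, the inequality above is then an equality, which proves stationarity.

The compensator of $N$ at time $t$ has $L^p$ norm at most $ct$. The Burkholder--Davis--Gundy inequality therefore gives $\|N_t\|_p\leq ct+c\,\|N_t\|_{p/2}^{1/2}$ for $p\geq2$. The last claim follows by induction over $p=2^k$.
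\end{proof}

Since $|X_t|\leq N_t$, we have $\PP_0[|X_t-x|\leq1]\leq c\,(1+t)^k(1+|x|)^{-k}$ for every $k$. By H\"older's inequality and stationarity it follows that, for $1\leq q<p<\infty$,
\begin{equation}\label{eq:crude}
\big\|\one_{\{|X_t-x|\leq1\}}\,f(\eb_t)\big\|_q\leq c\,\frac{(1+t)^{d+1}}{(1+|x|)^{d+1}}\,\|f\|_p.
\end{equation}

\subsection{The energy identity}
We usually omit the argument $\eta$ of a function on $\Z^d\times\Omega$.

\begin{lemma}\label{L:energy}
Suppose that $|g(x,\eta)|\leq\hat g(\tau_x\eta)$ with $\hat g\in\LL$, and let $U:=\cG_\la g$. Then $\|U(x)\|_p\leq\la^{-1}\|\hat g\|_p$ for all $p\geq1$, and for every $x\in\Z^d$,
\begin{multline}\label{eq:energy}
2\la\,\E\big[U(x)^2\big]+\sum_{y\sim x}\E\big[w(\eta(x,y))\,(U(y)-U(x))^2\big]\\
=2\,\E\big[g(x)U(x)\big]+\sum_{y\sim x}\E\big[w(\eta(x,y))\,U(y)^2-w(\eta(y,x))\,U(x)^2\big].
\end{multline}
\end{lemma}

\begin{proof}
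The bound on $U(x)$ follows from stationarity. Write $\eta^t:=\eta+t\iota_x$ and $\Lambda(t):=\la t+\int_0^tW(x,\eta^s)\,ds$. Whenever $\cG_\la|g|(x,\eta)<\infty$, a decomposition at the first jump gives, for all $t\geq0$,
\[
U(x,\eta)=e^{-\Lambda(t)}U(x,\eta^t)+\int_0^te^{-\Lambda(s)}\Big(g(x,\eta^s)+\sum_{y\sim x}w(\eta^s(x,y))\,U(y,\eta^s)\Big)\,ds.
\]
Thus $t\mapsto U(x,\eta^t)$ is absolutely continuous, with derivative
\begin{equation}\label{eq:res}
\partial^xU(x)=\la U(x)-g(x)-\sum_{y\sim x}w(\eta(x,y))\,\big(U(y)-U(x)\big).
\end{equation}
The right-hand side belongs to $\LL$. By \eqref{eq:gibbs}, the conditional law of $\PP$ on the lines $\eta+\R\iota_x$ has density proportional to $e^{-H}$. An integration by parts on these lines, together with \eqref{eq:dH}, gives
\[
\E\big[2U(x)\,\partial^xU(x)\big]=\E\big[U(x)^2\,\big(W(x,\eta)-W(x,-\eta)\big)\big].
\]
Now multiply \eqref{eq:res} by $2U(x)$, use
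\[
2U(x)\big(U(y)-U(x)\big)=U(y)^2-U(x)^2-\big(U(y)-U(x)\big)^2,
\]
and take expectations. Since $W(x,-\eta)=\sum_{y\sim x}w(\eta(y,x))$, this gives \eqref{eq:energy}.
\end{proof}

For a family $\psi$ with $\|\psi\|_w<\infty$ we define the martingale
\[
I_t(\psi):=\sum_{|z|=1}\int_0^t\psi(z,\eb_{s-})\,\big(dN_s^z-w(\eb_s(0,z))\,ds\big).
\]
It has stationary increments under $\PP_0$, and $\|I_t(\psi)\|_2^2=t\,\|\psi\|_w^2$. For $\PP$-a.e.\ $\eta$ it is also a square integrable martingale under $P_0^\eta$.

\begin{lemma}\label{L:statres}
Let $f\in\LL$ and $u:=\cR_\la f$. Then
\begin{gather}
\la\,\|u\|_2^2+\tfrac12\|Du\|_w^2=\E[fu],\label{eq:statenergy}\\
u(\eb_t)-u(\eb_0)=\int_0^t(\la u-f)(\eb_s)\,ds+I_t(Du).\label{eq:dynkin}
\end{gather}
If in addition $f=D^*F$ with $F\in L^2(\PP;\R^d)$, then
\begin{equation}\label{eq:Hminus}
\la\,\|u\|_2^2+\|Du\|_w^2\leq c\,\|F\|_2^2\qquad\text{and}\qquad\Big\|\int_0^tf(\eb_s)\,ds\Big\|_2\leq c\,\sqrt t\,\|F\|_2.
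\end{equation}
Finally, the environment process is ergodic.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:energy} to $g(x,\eta):=f(\tau_x\eta)$, for which $U(x,\eta)=u(\tau_x\eta)$. The last sum in \eqref{eq:energy} vanishes by shift invariance, which gives \eqref{eq:statenergy}. Between jumps, $t\mapsto U(X_t,\eta_t)=u(\eb_t)$ is a.s.\ absolutely continuous with derivative \eqref{eq:res}. Adding the jumps gives \eqref{eq:dynkin}.

If $f=D^*F$, then $\E[fu]=\E[F\cdot Du]\leq c\,\|F\|_2\|Du\|_w$ by \eqref{eq:sym}. This proves the first bound in \eqref{eq:Hminus}. The second follows from the first and \eqref{eq:dynkin} with $\la=1/t$.

If $f$ is bounded and invariant for the environment process, then $u=f/\la$, and \eqref{eq:statenergy} forces $Df=0$. So $f$ is shift invariant. By \eqref{SG}, the variance of the spatial average of a local $C^1$ function with bounded derivatives tends to zero as the averaging box grows. Hence $\PP$ is ergodic under the shifts, and $f$ is constant.
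\end{proof}

\section{Moment bounds for the flux corrector}\label{sec:flux}

\begin{lemma}[Divergence form]\label{L:div}
Let $f$ be regular, with $\E[f]=0$ and $[f]_p<\infty$ for all $p$. Then there is a regular $F=(F_1,\dots,F_d)$ with $f=D^*F$ such that, for all $p\geq2$,
\[
\|F\|_p\leq c\,[f]_p,\qquad\|\partial_eF\|_p\leq c\sum_{y\in\Z^d}(1+|y|)^{1-d}\,\|\partial_{e-y}f\|_p.
\]
\end{lemma}

\begin{proof}
For finitely supported $k:\Z^d\to\R$ let $S(k):=\sum_yk(y)\,f\circ\tau_y$. This variable is centred and regular, with $\|\partial_eS(k)\|_p\leq\sum_y|k(y)|\,\|\partial_{e-y}f\|_p$. By \eqref{eq:sgp} and Young's convolution inequality,
\[
\|S(k)\|_p\leq c\,\Big(\sum_e\|\partial_eS(k)\|_p^2\Big)^{1/2}\leq c\,\|k\|_{\ell^2}\,[f]_p.
\]
Hence $S$ extends to $\ell^2(\Z^d)$, with values in the regular variables and with the same bounds.

Let $G$ be the Green's function of $\nabla^*\nabla$ on $\Z^d$. We have $|\nabla G(y)|\leq c\,(1+|y|)^{1-d}$, which is square summable because $d\geq3$. Put $F_j:=S(\nabla_jG(-\,\cdot))$. Then $F_j\circ\tau_x=S(\nabla_jG(x-\cdot))$, and so $\nabla^*\nabla G=\one_{\{0\}}$ gives $D^*F=f$.
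\end{proof}

The flux $V'(\eta(0,e_i))$ is local and $C^1$, and it is centred by the symmetry $\eta\mapsto-\eta$. Lemma~\ref{L:div} therefore provides a stationary field $\sigma=(\sigma_{ij})$, the \emph{flux corrector}, such that a.s.
\begin{equation}\label{eq:sigma}
V'(\eta(x,x+e_i))=\nabla^*\sigma_i(x)\qquad\text{for all }x\in\Z^d,\ i=1,\dots,d.
\end{equation}
Define $h(x)\geq1$ by $h(x)^2:=1+|\sigma(x)|^2+W(x,\eta)^2$.

\begin{lemma}\label{L:good}
There is $K=K(d,w)$ such that the events
\[
\cA_R:=\Big\{\sum_{|x|\leq2^kR}h(x)^{2d}\leq K\,(2^kR)^d\ \text{ for all integers }k\geq0\Big\}
\]
satisfy $\PP[\cA_R^c]\leq c(d,w,p)\,R^{-p}$ for all $R\geq1$ and all $p\geq1$.
\end{lemma}

\begin{proof}
The variable $h(x)^{2d}$ is a polynomial in $\sigma(x)$ and $W(x,\eta)$. It is therefore regular, and Lemma~\ref{L:div} gives $\|\partial_e(h(x)^{2d})\|_{2p}\leq c\,(1+|x-\ue|)^{1-d}$. For $r\geq1$ let $S_r:=\sum_{|x|\leq r}h(x)^{2d}$. Then $\|\partial_eS_r\|_{2p}\leq c\,r^d(r+|\ue|)^{1-d}$, and \eqref{eq:sgp} yields
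\[
\|S_r-\E[S_r]\|_{2p}\leq c\,r^{d+1-d/2}\leq c\,r^{d-1/2}.
\]
Choose $K$ so that $\E[S_r]+r^d\leq Kr^d$ for all $r\geq1$. Then $\PP[S_r>Kr^d]\leq c\,r^{-p}$, and we sum over $r=2^kR$.
\end{proof}

\section{Decay for localised sources: Proof of Proposition~\ref{P:loc}}\label{sec:loc}

Let $U:=\cG_\la g$. Lemma~\ref{L:energy} applies with $\hat g(\eta):=\sum_{|y|\leq1}|g(y,\tau_{-y}\eta)|$. Fix $q\in(2,p)$. By \eqref{eq:crude},
\begin{equation}\label{eq:Ucrude}
\|U(x)\|_q\leq c\,\la^{-d-2}\,(1+|x|)^{-d-1}\,\|g\|_p.
\end{equation}
In particular $U\in\ell^2(\Z^d)$ a.s., and all the sums below converge absolutely.

\step{1} Weighted energy inequality.

Let $a:\Z^d\to[1,\infty)$ be bounded and equal to $1$ on $\{|x|\leq1\}$, and suppose that $a(y)\geq a(x)/2$ whenever $x\sim y$. For an edge $e=(x,x+e_i)$ we have
\[
a(x)\,w(\eta(e))+a(x+e_i)\,w(-\eta(e))\geq w_0\,a(x).
\]
We multiply \eqref{eq:energy} by $a(x)$ and sum over $x$. This gives
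\begin{equation}\label{eq:weighted}
2\la\sum_xa(x)\,\E\big[U(x)^2\big]+w_0\sum_xa(x)\,\E\big[|\nabla U(x)|^2\big]\leq2\sum_x\E\big[g(x)U(x)\big]+\E[J],
\end{equation}
where
\begin{equation}\label{eq:J}
J:=\sum_xU(x)^2\sum_{y\sim x}w(\eta(y,x))\,\big(a(y)-a(x)\big).
\end{equation}
By Hardy's inequality \eqref{eq:hardy}, $\big|\sum_x\E[g(x)U(x)]\big|\leq c\,\|g\|_2\big(\sum_x\E[|\nabla U(x)|^2]\big)^{1/2}$. For $a\equiv1$ we have $J=0$, and we conclude that
\begin{equation}\label{eq:unweighted}
\sum_x\E\big[|\nabla U(x)|^2\big]+\Big|\sum_x\E\big[g(x)U(x)\big]\Big|\leq c\,\|g\|_2^2.
\end{equation}

\step{2} Choice of the weight.

Let $R:=4\la^{-1/6}$ and $\jx:=R+|x|$. Take a $C^1$ function $\theta:[0,\infty)\to[0,1]$ that vanishes outside $[R,2R^2]$, equals $1$ on $[2R,R^2]$, and satisfies $|\theta'(r)|\leq c/r$. For $\ve\in(0,1]$, to be fixed in Step~5, set
\[
a(x):=\exp\Big(\ve\int_0^{|x|}\theta(r)\,\frac{dr}r\Big).
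\]
This weight satisfies the conditions of Step~1. It is constant for $|x|\geq2R^2$, it is at most $2R$, and
\begin{equation}\label{eq:alarge}
a(x)\geq(R/2)^\ve\qquad\text{for }|x|\geq R^2.
\end{equation}
By the mean value theorem,
\begin{equation}\label{eq:ader}
|\nabla a|\leq\frac{c\,\ve\,a}{\jx},\qquad|\nabla\sqrt a|\leq\frac{c\,\ve\sqrt a}{\jx},\qquad|\nabla\nabla a|\leq\frac{c\,\ve\,a}{\jx^2}.
\end{equation}
The constants in \eqref{eq:ader} and in Steps~3 and~4 depend only on $d$ and $w$.

\step{3} We claim that, if $\ve\leq\ve_0(d)$, then on $\cA_R$
\begin{equation}\label{eq:mult}
\sup_x\frac{h(x)}{\jx}\leq c\qquad\text{and}\qquad\sum_x\frac{a\,h^2\,U^2}{\jx^2}\leq c\sum_xa\,|\nabla U|^2.
\end{equation}

For $k\geq0$ let $A_k:=\{x:2^kR\leq\jx<2^{k+1}R\}$. These sets cover $\Z^d$. Since $h\geq1$, on $\cA_R$ we have $\sum_{x\in A_k}h(x)^d\leq c\,(2^kR)^d$. This implies the first bound.

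For the second, let $v:=\sqrt a\,U$. We apply H\"older's inequality, and then Sobolev's inequality to the product of $v$ with a cut-off that equals $1$ on $A_k$ and has gradient of order $(2^kR)^{-1}$. This gives
\[
\sum_{x\in A_k}\frac{h^2v^2}{\jx^2}\leq c\,\|v\|^2_{\ell^{2d/(d-2)}(A_k)}\leq c\sum_{x:\,2^{k-2}R\leq\jx\leq2^{k+3}R}\Big(|\nabla v|^2+\frac{v^2}{\jx^2}\Big).
\]
Summing over $k$ and using Hardy's inequality, we obtain $\sum_xh^2v^2/\jx^2\leq c\sum_x|\nabla v|^2$. Finally, the product rule, \eqref{eq:ader} and Hardy's inequality give
\[
\sum_x|\nabla v|^2\leq c\sum_xa\,|\nabla U|^2+c\,\ve^2\sum_x|\nabla v|^2.
\]
For small $\ve$ the last term can be absorbed, which proves the claim.

\step{4} We claim that, if $\ve\leq\ve_0$, then on $\cA_R$
\begin{equation}\label{eq:Jgood}
|J|\leq c_1\,\ve\sum_xa\,|\nabla U|^2,\qquad c_1=c_1(d,w).
\end{equation}

We group the terms of \eqref{eq:J} by edges and use $V'(u)=w(u)-w(-u)$. This gives
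\[
J=-\sum_{x,i}\nabla_ia(x)\Big(V'(\eta(x,x+e_i))\,U(x)^2+w(\eta(x,x+e_i))\,\nabla_i(U^2)(x)\Big).
\]
The sum is finite because $\nabla a$ has bounded support. By \eqref{eq:sigma} and a summation by parts,
\begin{multline*}
\sum_{x,i}\nabla_ia(x)\,V'(\eta(x,x+e_i))\,U(x)^2\\
=\sum_{x,i,j}\sigma_{ij}(x)\Big(\nabla_ia(x)\,\nabla_j(U^2)(x)+\nabla_j\nabla_ia(x)\,U(x+e_j)^2\Big).
\end{multline*}
We have $|\nabla_j(U^2)|\leq2|U|\,|\nabla U|+|\nabla U|^2$ and $U(\cdot+e_j)^2\leq2U^2+2|\nabla U|^2$. Hence \eqref{eq:ader} yields
\[
|J|\leq c\,\ve\sum_xa\,\Big(\frac{h\,|U|}{\jx}\,|\nabla U|+\frac{h}{\jx}\,|\nabla U|^2+\frac{h\,U^2}{\jx^2}\Big).
\]
Now \eqref{eq:Jgood} follows from \eqref{eq:mult}, the Cauchy--Schwarz inequality and $h\leq h^2$.

\step{5} Conclusion.

Fix $\ve:=\min\{1,\ve_0,w_0/c_1\}$, which depends only on $d$ and $w$. By \eqref{eq:Jgood}, the term $\E[J\one_{\cA_R}]$ can be absorbed into the left-hand side of \eqref{eq:weighted}.

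On the complement we use $|\nabla a|\leq c$, H\"older's inequality and \eqref{eq:Ucrude}:
\[
\E\big[|J|\one_{\cA_R^c}\big]\leq c\sum_x\|U(x)\|_q^2\;\PP[\cA_R^c]^{\frac{q-2}{2q}}\leq c\,\la^{-2d-4}\,\PP[\cA_R^c]^{\frac{q-2}{2q}}\,\|g\|_p^2.
\]
By Lemma~\ref{L:good}, $\PP[\cA_R^c]$ decays faster than any power of $\la$. So the right-hand side is at most $c\,\|g\|_p^2$. Together with \eqref{eq:weighted} and \eqref{eq:unweighted}, this gives
\[
\la\sum_xa(x)\,\E\big[U(x)^2\big]\leq c\,\|g\|_p^2.
\]
We use this bound and \eqref{eq:alarge} for $|x|\geq R^2$. For $|x|<R^2$ we use Hardy's inequality and \eqref{eq:unweighted}. We obtain
\[
\la\sum_x\E\big[U(x)^2\big]\leq c\,\big(R^{-\ve}+\la R^4\big)\,\|g\|_p^2\leq c\,\la^{\ve/6}\,\|g\|_p^2.
\]
The proposition follows with $\delta_0:=\ve/6$.\qed

\section{Resolvent decay: Proof of Theorem~\ref{T:decay}}\label{sec:decay}

From now on $\la\in(0,1]$. We set
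\[
\psi_\la(z):=\xi\cdot z+D_z\chi_\la,\qquad\Psi_\la(x,\eta):=\xi\cdot x+\chi_\la(\tau_x\eta)=\la\int_0^\infty e^{-\la t}E_x^\eta[\xi\cdot X_t]\,dt.
\]
The last identity holds because $\xi\cdot X_t-\int_0^tb(\eb_s)\,ds$ is a martingale. The drift $b$ is local and $C^1$, and it is centred by Proposition~\ref{P:gibbs}(a). Thus Lemma~\ref{L:div}, \eqref{eq:Hminus}, \eqref{eq:sym} and stationarity give
\begin{equation}\label{eq:apriori}
\E[\chi_\la]=0,\qquad\|\psi_\la\|_w+\|D\chi_\la\|_2\leq c,\qquad\|\chi_\la\|_p\leq c\,\la^{-1}\quad(p<\infty).
\end{equation}

For a function $u$ on $\Z^d\times\Omega$ and $e\in E_d$ let
\[
B_eu(x,\eta):=\big(u(\ove,\eta)-u(\ue,\eta)\big)\Big(w'(\eta(e))\,\one_{\{x=\ue\}}+w'(-\eta(e))\,\one_{\{x=\ove\}}\Big).
\]
This is the result of applying $\partial_e$ to the rates in $\sum_{y\sim x}w(\eta(x,y))(u(y,\eta)-u(x,\eta))$.

\begin{lemma}[Sensitivity of the corrector]\label{L:sens}
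The variable $\chi_\la$ is regular, with derivative
\[
\partial_e\chi_\la(\eta)=\cG_\la(B_e\Psi_\la)(0,\eta).
\]
Moreover, $[\chi_\la]_p\leq c\,\la^{-d-3}$ for every $p<\infty$.
\end{lemma}

\begin{proof}
\step{1} Finite volume.

Let $T_n$ be the exit time from $\{|x|\leq n\}$, and let $u^n_t(x,\eta):=E_x^\eta[\xi\cdot X_{t\wedge T_n}]$. This is a local function, and it is well defined for \emph{every} $\eta\in\Omega$, since $|\eta_t(e)-\eta(e)|\leq t$. It equals $\xi\cdot x$ for $|x|>n$. For $|x|\leq n$ and $\eta^s:=\eta+s\iota_x$, the backward equation in integrated form reads
\[
u^n_t(x,\eta)=\xi\cdot x+\int_0^t\sum_{y\sim x}w(\eta^s(x,y))\,\big(u^n_{t-s}(y,\eta^s)-u^n_{t-s}(x,\eta^s)\big)\,ds.
\]
This is a linear Volterra system with $C^1$ coefficients, which are bounded on each domain of dependence. Picard iteration shows that $u^n_t$ is $C^1$ in $\eta$, with derivatives that are jointly continuous in $(t,\eta)$.

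The map $\eta\mapsto\eta^s$ is a translation. Hence $\partial_eu^n$ solves the same system with zero initial and boundary data and with the additional term $B_eu^n_{t-s}(x,\eta^s)$ under the integral. That system has a unique locally bounded solution, which is given by Duhamel's formula. Therefore
\begin{equation}\label{eq:duhamel}
\partial_eu^n_t(0,\eta)=E_0^\eta\Big[\int_0^{t\wedge T_n}B_eu^n_{t-s}(X_s,\eta_s)\,ds\Big].
\end{equation}

\step{2} Passage to the limit.

Let $\nu_t(\eta):=E_0^\eta[N_t]$, so that $\|\nu_t\|_p\leq c\,(1+t)$ by Lemma~\ref{L:stat}. We have $|u^n_t(x,\eta)-\xi\cdot x|\leq\nu_t(\tau_x\eta)$ for all $n$. For $\PP$-a.e.\ $\eta$, and for all $t$ and $x$, $u^n_t(x,\eta)$ converges to $u_t(x,\eta):=E_x^\eta[\xi\cdot X_t]$. Moreover, for $s\leq t$,
\[
|B_eu^n_{t-s}(x,\eta)|\leq\one_{\{|x-\ue|\leq1\}}\,f_t(\tau_x\eta),\qquad f_t:=\sum_{|z|=1}|w'(\eta(0,z))|\,\big(1+\nu_t+\nu_t\circ\tau_z\big).
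\]
Since $\|f_t\|_{2p}\leq c\,(1+t)$, we deduce from \eqref{eq:duhamel} and \eqref{eq:crude} that
\begin{equation}\label{eq:dom}
\|\partial_eu^n_t(0,\cdot)\|_p\leq c\,(1+t)^{d+3}\,(1+|\ue|)^{-d-1}.
\end{equation}
By Lemma~\ref{L:stat} and shift invariance, the law of $\eta_s$ under $\PP_0$ is absolutely continuous with respect to $\PP$. So dominated convergence applies in \eqref{eq:duhamel}, and
\[
\partial_eu^n_t(0,\eta)\to\int_0^tE_0^\eta\big[B_eu_{t-s}(X_s,\eta_s)\big]\,ds\qquad\text{in }L^p(\PP).
\]

Now let $F_n:=\la\int_0^ne^{-\la t}u^n_t(0,\cdot)\,dt$. This is a local $C^1$ function, and $F_n\to\chi_\la$ in every $L^p(\PP)$. The Laplace transform turns the convolution in time into a product, and $\la\int_0^\infty e^{-\la t}u_t\,dt=\Psi_\la$. Hence $\partial_eF_n\to\cG_\la(B_e\Psi_\la)(0,\cdot)$ in $L^p(\PP)$. By \eqref{eq:dom},
\[
\|\partial_eF_n\|_p\leq c\,\la^{-d-3}\,(1+|\ue|)^{-d-1}
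\]
uniformly in $n$. This bound is summable in $e$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:decay}]
Let $g_i:=B_{(0,e_i)}\Psi_\la$. For $e=(y,y+e_i)$, Lemma~\ref{L:sens} and shift covariance give $\partial_e\chi_\la(\eta)=\cG_\la g_i(-y,\tau_y\eta)$. Since $\E[\chi_\la]=0$, the spectral gap estimate \eqref{eq:sgp} and Proposition~\ref{P:loc} yield, for any $p>2$,
\[
\la\,\E[\chi_\la^2]\leq c\,\la\sum_{i=1}^d\sum_{x\in\Z^d}\E\big[\cG_\la g_i(x,\cdot)^2\big]\leq c\,\la^{\delta_0}\sum_{i=1}^d\|g_i\|_p^2.
\]
The two non-zero values of $g_i$ are $w'(\pm\eta(0,e_i))\,\psi_\la(e_i)$. Let $2<p<q<4$ and $\vartheta:=2-4/q$. By H\"older's inequality, interpolation and \eqref{eq:apriori},
\[
\|g_i\|_p\leq c\,\big(1+\|D\chi_\la\|_q\big)\leq c\,\big(1+\|D\chi_\la\|_2^{1-\vartheta}\,\|D\chi_\la\|_4^{\vartheta}\big)\leq c\,\la^{-\vartheta}.
\]
Since $\delta_0$ does not depend on $p$, we may choose $q$ so close to $2$ that $4\vartheta\leq\delta_0$. The theorem follows with $\delta:=\delta_0/2$.
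\end{proof}

\section{Invariance principle and Berry--Esseen theorem}\label{sec:be}

\subsection{Martingale approximation}
Let $M^\la:=I(\psi_\la)$. By \eqref{eq:dynkin},
\begin{equation}\label{eq:decomp}
\xi\cdot X_t=M^\la_t+\chi_\la(\eb_0)-\chi_\la(\eb_t)+\la\int_0^t\chi_\la(\eb_s)\,ds.
\end{equation}

\begin{lemma}\label{L:mart}
There is a family $\psi$, depending linearly on $\xi$, such that $\|\psi_\la-\psi\|_w^2\leq c\,\la^\delta$. The number $\Sigma^2:=\|\psi\|_w^2$ does not depend on the unit vector $\xi$ and satisfies the lower bound of Theorem~\ref{T:qip}. With $M:=I(\psi)$ and $Z_t:=\xi\cdot X_t-M_t$ we have
\begin{equation}\label{eq:Z}
\|Z_t\|_2^2\leq c\,t^{1-\delta}\qquad\text{for }t\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu\in[\la/2,\la]$. The resolvent identity gives $\chi_\la-\chi_\mu=(\mu-\la)\,\cR_\la\chi_\mu$. By \eqref{eq:statenergy} and Theorem~\ref{T:decay},
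\[
\|\psi_\la-\psi_\mu\|_w^2\leq2\la\,\|\chi_\mu\|_2\,\|\chi_\la-\chi_\mu\|_2\leq c\,\la^\delta.
\]
Summing over dyadic values of $\la$ gives the limit $\psi$ and the rate. Then \eqref{eq:decomp} with $\la=1/t$ yields
\[
\|Z_t\|_2\leq3\,\|\chi_\la\|_2+\sqrt t\,\|\psi_\la-\psi\|_w\leq c\,t^{(1-\delta)/2}.
\]

In particular, $\|\psi\|_w^2=\lim_{t\to\infty}t^{-1}\E_0[(\xi\cdot X_t)^2]$. This quadratic form in $\xi$ is invariant under the symmetries of the lattice, so it is a multiple of $|\xi|^2$. Finally, $\E[\psi_\la(e_i)]=\xi_i$. Hence \eqref{eq:sym} and the Cauchy--Schwarz inequality give $\|\psi_\la\|_w^2\geq2/\E[\bar w(\eta(0,e_1))^{-1}]$, and we let $\la\to0$.
\end{proof}

For the rest of this section $T$ ranges over $\{16^n:n\geq1\}$, and we set
\[
\la=\la(T):=T^{-\frac1{4d+16}},\qquad\kappa:=\frac{\delta}{4d+16}.
\]
Thus $\la^\delta=T^{-\kappa}$ and $\la^{-d-4}=T^{1/4}$. Note that $\la^{-1}\leq T^{1/28}$ and $\kappa\leq\delta/28\leq1/28$.

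\begin{prop}\label{P:max}
We have
\[
\E_0\Big[\sup_{t\leq T}|\xi\cdot X_t-M^\la_t|^2\Big]+\E_0\Big[\sup_{t\leq T}|Z_t|^2\Big]\leq c\,T^{1-\kappa}.
\]
\end{prop}

\begin{proof}
By Doob's inequality and Lemma~\ref{L:mart}, $\E_0[\sup_{t\leq T}|M_t-M_t^\la|^2]\leq c\,T^{1-\kappa}$. It therefore suffices to bound the first term. Let $T=2^{4n}$ and $L:=2^n=T^{1/4}$.

We first consider the times $jL\leq T$. The interval $(0,jL]$ is a disjoint union of dyadic intervals, with at most one of each length $2^l$, $n\leq l\leq4n$. Since $Z$ has stationary increments, \eqref{eq:Z} gives
\[
\Big\|\max_{j\leq T/L}|Z_{jL}|\Big\|_2\leq\sum_{l=n}^{4n}\Big(\frac{T}{2^l}\,\|Z_{2^l}\|_2^2\Big)^{1/2}\leq c\,T^{1/2}L^{-\delta/2}\leq c\,T^{(1-\kappa)/2}.
\]

It remains to bound the oscillation of $\xi\cdot X-M^\la$ on each of the intervals $[jL,(j+1)L]$. By H\"older's inequality, for $p\geq1$,
\[
\int_0^1|\psi_\la(z,\eb_{s-})|\,dN^z_s\leq N_1\,\Big(\int_0^1|\psi_\la(z,\eb_{s-})|^{2p}\,dN_s^z\Big)^{\frac1{2p}}.
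\]
By Lemma~\ref{L:stat} and \eqref{eq:apriori}, the right-hand side has $L^p$ norm at most $c/\la$. The same bound holds for the compensator of the left-hand side. So the total variation of $\xi\cdot X-M^\la$ on an interval of length $L$ has $L^{16}$ norm at most $cL/\la$. The maximum over the $T/L$ intervals then has $L^{16}$ norm at most $c\,T^{1/16}L/\la\leq c\,T^{3/8}$. This completes the proof.
\end{proof}

\subsection{Variance decay for the carr\'e du champ}
The predictable quadratic variation of $M^\la$ is
\[
\langle M^\la\rangle_t=\int_0^tq_\la(\eb_s)\,ds,\qquad q_\la:=\sum_{|z|=1}w(\eta(0,z))\,\psi_\la(z)^2.
\]

\begin{prop}\label{P:qv}
We have
\[
\E_0\Big[\sup_{t\leq T}\big|\langle M^\la\rangle_t-\Sigma^2t\big|^2\Big]+\E_0\Big[\sum_{t\leq T}|M_t^\la-M^\la_{t-}|^4\Big]\leq c\,T^{2-\kappa}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{L:sens}, the product rule and \eqref{eq:apriori}, the variable $q_\la$ is regular and $[q_\la]_p\leq c\,\la^{-d-4}=c\,T^{1/4}$. Let $\Sigma_\la^2:=\E[q_\la]=\|\psi_\la\|_w^2$. Lemma~\ref{L:div} gives a representation
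\[
q_\la-\Sigma_\la^2=D^*F\qquad\text{with }\|F\|_2\leq c\,T^{1/4}.
\]
By \eqref{eq:Hminus}, $\|\langle M^\la\rangle_t-\Sigma_\la^2t\|_2\leq c\,T^{3/4}$ for each $t\leq T$. We apply this at the $T^{1/4}$ multiples of $T^{3/4}$ in $(0,T]$, and we use the monotonicity of $\langle M^\la\rangle$ between them. This gives
\[
\Big\|\sup_{t\leq T}\big|\langle M^\la\rangle_t-\Sigma_\la^2t\big|\Big\|_2\leq c\,T^{1/8}\,T^{3/4}+\Sigma_\la^2\,T^{3/4}\leq c\,T^{7/8}.
\]
Since $|\Sigma_\la^2-\Sigma^2|\leq c\,T^{-\kappa/2}$ by Lemma~\ref{L:mart}, the first term is bounded as claimed. The second term equals $T\sum_z\E[w(\eta(0,z))\,\psi_\la(z)^4]$, which is at most $c\,T\la^{-4}\leq c\,T^{8/7}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:qip}}
Let $\mathbf M$ be the $\R^d$-valued martingale whose components are the martingales $M$ for $\xi=e_1,\dots,e_d$. By Proposition~\ref{P:max}, the series $\sum_TT^{-1}\sup_{t\leq T}|X_t-\mathbf M_t|^2$ has finite expectation. Hence, $\PP_0$-a.s.,
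\begin{equation}\label{eq:small}
\sup_{s\leq t}|X_s-\mathbf M_s|=o(\sqrt t\,)\qquad\text{as }t\to\infty.
\end{equation}
The environment process is ergodic by Lemma~\ref{L:statres}. By the ergodic theorem and polarisation, $\langle\mathbf M\rangle_t/t\to\Sigma^2\,\mathrm{Id}$ holds $\PP_0$-a.s. The ergodic theorem also gives the Lindeberg condition: $\PP_0$-a.s., for every $\ve>0$ and for $\xi=e_1,\dots,e_d$,
\[
\frac1t\int_0^t\sum_{|z|=1}w(\eb_s(0,z))\,\psi(z,\eb_s)^2\,\one_{\{|\psi(z,\eb_s)|>\ve\sqrt t\}}\,ds\to0.
\]
By Fubini's theorem, for $\PP$-a.e.\ $\eta$ these three statements hold $P_0^\eta$-a.s. The functional central limit theorem for martingales \cite{He} shows that $(n^{-1}\mathbf M_{n^2t})_{t\geq0}$ converges in law under $P_0^\eta$ to a Brownian motion with covariance matrix $\Sigma^2\,\mathrm{Id}$. By \eqref{eq:small}, the same holds for $X$. The bound on $\Sigma^2$ was proved in Lemma~\ref{L:mart}.\qed

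\subsection{Proof of Theorem~\ref{T:be}}
For a real random variable $A$ write $d_K(A):=\sup_x|P[A\leq x]-\Phi(x)|$. We use the following result of Haeusler \cite[Theorem~2]{Ha}, see also \cite[Section~6]{AN}.

\begin{theorem}\label{T:ha}
There is a universal constant $c$ such that every locally square integrable martingale $(Y_s)_{0\leq s\leq1}$ with $Y_0=0$ satisfies
\[
d_K(Y_1)\leq c\,\Big(E\big[|\langle Y\rangle_1-1|^2\big]+E\Big[\sum_{s\leq1}|Y_s-Y_{s-}|^4\Big]\Big)^{1/5}.
\]
\end{theorem}

Define
\[
\cY_T(\eta):=E_0^\eta\Big[\frac1T\sup_{t\leq T}|\xi\cdot X_t-M_t^\la|^2+\frac1{T^2}\sup_{t\leq T}\big|\langle M^\la\rangle_t-\Sigma^2t\big|^2+\frac1{T^2}\sum_{t\leq T}|M^\la_t-M^\la_{t-}|^4\Big].
\]
Propositions~\ref{P:max} and~\ref{P:qv} give $\E[\cY_T]\leq c\,T^{-\kappa}$.

Let $t\in[T/16,T]$, and work under $P_0^\eta$. Theorem~\ref{T:ha}, applied to $Y_s:=M^\la_{st}/(\Sigma\sqrt t)$, gives $d_K(Y_1)\leq c\,\cY_T^{1/5}$. Since $\Phi'\leq1$, any two random variables $A,B$ satisfy
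\[
d_K(A+B)\leq d_K(A)+r+r^{-2}E[B^2]\qquad\text{for all }r>0.
\]
We take $A=Y_1$ and $B=(\xi\cdot X_t-M^\la_t)/(\Sigma\sqrt t)$, and we optimise over $r$. As $d_K\leq1$, we obtain
\[
d_K\Big(\frac{\xi\cdot X_t}{\Sigma\sqrt t}\Big)\leq\min\Big\{1,\;c\,\cY_T^{1/5}+c\,\cY_T^{1/3}\Big\}\leq c\,\cY_T^{1/5}.
\]
Hence (ii) holds with
\[
\gamma:=\frac\kappa{10},\qquad\cX:=c\sum_TT^{\gamma}\,\cY_T^{1/5},
\]
and $\|\cX\|_5\leq c\sum_TT^{\gamma-\kappa/5}<\infty$. Averaging over $\eta$ gives the bound on the distribution function in (i). The bound on the second moment follows from $\|M_t\|_2=\Sigma\sqrt t$ and \eqref{eq:Z}.\qed

\section{Examples}\label{sec:ex}

We first verify the properties of the Gibbs measure. The use of the Brascamp--Lieb inequality as a spectral gap estimate in the edge variables follows \cite[Section~7]{AN}, see also \cite{NS}.

\begin{proof}[Proof of Proposition~\ref{P:gibbs}]
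The gradient fields on the torus form a linear subspace of the Euclidean space of all edge fields. On this subspace the Hessian of $H$ is at least $\rho\,\mathrm{Id}$. The Brascamp--Lieb inequality \cite{BL} bounds the variance of $F$ under $\PP_N$ by $\rho^{-1}$ times the mean squared length of the tangential gradient of $F$. This length is at most that of the full gradient, so \eqref{SG} holds for $\PP_N$.

The same inequality holds after tilting $\PP_N$ by $e^{\theta\eta(e)}$. Thus the function $\theta\mapsto\log\E_N[e^{\theta\eta(e)}]$ has second derivative at most $1/\rho$. Since $\eta(e)$ is symmetric,
\[
\E_N\big[e^{\theta\eta(e)}\big]\leq e^{\theta^2/(2\rho)}\qquad\text{for all }\theta\in\R.
\]
This gives tightness, and Gaussian tails for $\eta(e)$ under $\PP$. The moment bounds in (a) now follow from Assumption~\ref{ass}(ii). The symmetries, and the vanishing of the sum of $\eta$ around each plaquette, are inherited from $\PP_N$.

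For large $N$, identity \eqref{eq:gibbs} holds under $\PP_N$ for local $F$, by translation invariance of Lebesgue measure. Let $F$ be a continuous, compactly supported function of finitely many coordinates, which include the support of $\zeta$. Then both integrands in \eqref{eq:gibbs} are bounded and continuous, so the identity passes to the limit. Such functions determine the two measures, which proves (b).

In the same way \eqref{SG} passes to the limit for compactly supported $C^1$ functions of finitely many coordinates. A cut-off argument gives (c).
\end{proof}

Theorems~\ref{T:qip} and~\ref{T:be} apply in particular to the following rate functions, with no restriction on the size of the parameters.
\begin{enumerate}[(a)]
\item \emph{Exponential rates} $w(u)=e^{\beta u}$ with $\beta>0$, the continuous time counterpart of the rule in \cite{APP}. Here $V(u)=\frac2\beta(\cosh\beta u-1)$, and $\PP$ is not Gaussian.
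\item \emph{Linear odd part}: $w(u)=\beta u+\bar w(u)$ with $\beta>0$, where $\bar w$ is an even $C^1$ function with $\bar w(u)>\beta|u|$ and $w$ satisfies the growth condition. Here $\PP$ is the law of the gradient of a Gaussian free field. This class contains the polynomials of \cite{HTV}, with an arbitrarily large quartic coefficient, and polynomials of any even degree.
\item \emph{Increasing rates}: any positive $C^1$ function with $w'>0$ and $\liminf_{u\to\infty}w'(u)>0$ that satisfies the growth condition.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{APP} D.~J. Amit, G.~Parisi and L.~Peliti. Asymptotic behavior of the ``true'' self-avoiding walk. \emph{Phys. Rev. B} 27 (1983), 1635--1645.

\bibitem{AN} S.~Andres and S.~Neukamm. Berry--Esseen theorem and quantitative homogenization for the random conductance model with degenerate conductances. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 7 (2019), 240--296.

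\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CG} G.~Cannizzaro and H.~Giles. An invariance principle for the 2d weakly self-repelling Brownian polymer. Preprint, 2024.

\bibitem{DL} Y.~Derriennic and M.~Lin. The central limit theorem for Markov chains started at a point. \emph{Probab. Theory Related Fields} 125 (2003), 73--76.

\bibitem{FS} T.~Funaki and H.~Spohn. Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. \emph{Comm. Math. Phys.} 185 (1997), 1--36.

\bibitem{GNO} A.~Gloria, S.~Neukamm and F.~Otto. Quantification of ergodicity in stochastic homogenization: optimal bounds via spectral gap on Glauber dynamics. \emph{Invent. Math.} 199 (2015), 455--515.

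\bibitem{GNOreg} A.~Gloria, S.~Neukamm and F.~Otto. A regularity theory for random elliptic operators. \emph{Milan J. Math.} 88 (2020), 99--170.

\bibitem{GO} A.~Gloria and F.~Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. \emph{Ann. Probab.} 39 (2011), 779--856.

\bibitem{Ha} E.~Haeusler. On the rate of convergence in the central limit theorem for martingales with discrete and continuous time. \emph{Ann. Probab.} 16 (1988), 275--299.

\bibitem{He} I.~S. Helland. Central limit theorems for martingales with discrete or continuous time. \emph{Scand. J. Statist.} 9 (1982), 79--94.

\bibitem{HTV} I.~Horv\'ath, B.~T\'oth and B.~Vet\H o. Diffusive limits for ``true'' (or myopic) self-avoiding random walks and self-repellent Brownian polymers in $d\geq3$. \emph{Probab. Theory Related Fields} 153 (2012), 691--726.

\bibitem{KV} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.

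\bibitem{KT} G.~Kozma and B.~T\'oth. Central limit theorem for random walks in doubly stochastic random environment: $\mathcal H_{-1}$ suffices. \emph{Ann. Probab.} 45 (2017), 4307--4347.

\bibitem{MW} M.~Maxwell and M.~Woodroofe. Central limit theorems for additive functionals of Markov chains. \emph{Ann. Probab.} 28 (2000), 713--724.

\bibitem{Mo} J.-C. Mourrat. A quantitative central limit theorem for the random walk among random conductances. \emph{Electron. J. Probab.} 17 (2012), no.~97.

\bibitem{NS} A.~Naddaf and T.~Spencer. On homogenization and scaling limit of some gradient perturbations of a massless free field. \emph{Comm. Math. Phys.} 183 (1997), 55--84.

\bibitem{Oe} K.~Oelschl\"ager. Homogenization of a diffusion process in a divergence-free random field. \emph{Ann. Probab.} 16 (1988), 1084--1126.

\bibitem{RS} F.~Rassoul-Agha and T.~Sepp\"al\"ainen. An almost sure invariance principle for additive functionals of Markov chains. \emph{Statist. Probab. Lett.} 78 (2008), 854--860.

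\bibitem{SVY} S.~Sethuraman, S.~R.~S. Varadhan and H.-T. Yau. Diffusive limit of a tagged particle in asymmetric simple exclusion processes. \emph{Comm. Pure Appl. Math.} 53 (2000), 972--1006.

\bibitem{Sh} S.~Sheffield. Random surfaces. \emph{Ast\'erisque} 304 (2005).

\bibitem{T95} B.~T\'oth. The ``true'' self-avoiding walk with bond repulsion on $\Z$: limit theorems. \emph{Ann. Probab.} 23 (1995), 1523--1556.

\bibitem{T18} B.~T\'oth. Quenched central limit theorem for random walks in doubly stochastic random environment. \emph{Ann. Probab.} 46 (2018), 3558--3577.

\bibitem{TICM} B.~T\'oth. Diffusive and super-diffusive limits for random walks and diffusions with long memory. In \emph{Proceedings of the International Congress of Mathematicians}, Rio de Janeiro, 2018.

\bibitem{T26} B.~T\'oth. Central limit theorem for random walk in degenerate divergence-free random environment: $\mathcal H_{-1}$ reloaded with relaxed ellipticity. arXiv:2602.16479, 2026.

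\bibitem{TVa} B.~T\'oth and B.~Valk\'o. Superdiffusive bounds on self-repellent Brownian polymers and diffusion in the curl of the Gaussian free field in $d=2$. \emph{J. Stat. Phys.} 147 (2012), 113--131.

\bibitem{TVe} B.~T\'oth and B.~Vet\H o. Continuous time ``true'' self-avoiding random walk on $\Z$. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 8 (2011), 59--75.

\bibitem{TW} B.~T\'oth and W.~Werner. The true self-repelling motion. \emph{Probab. Theory Related Fields} 111 (1998), 375--452.

\end{thebibliography}

\end{document}
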